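\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Enveloping algebras of Rankin-Cohen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that every Rankin-Cohen algebra embeds in a graded commutative algebra with a derivation, which answers a question asked by Zagier in 1994. The universal embedding is described explicitly, and it identifies Rankin-Cohen algebras with a class of commutative algebras on which $\mathfrak{sl}_2$ acts. For more general gradings, the embedding theorem holds exactly when no two nonzero weights add up to zero. Algebras without nilpotent elements can be embedded whatever their weights are.
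\end{abstract}

\maketitle

\section{Introduction}

This note shows that an abstract system of Rankin-Cohen brackets always comes from a derivation. The model for such a system is a graded commutative algebra $R$ with a derivation $D$ of degree two, together with the operations
\begin{equation}\label{RC} [f,g]_n = \sum_{r+s=n} (-1)^r \binom{n+k-1}{s} \binom{n+\ell-1}{r} D^r f \cdot D^s g, \quad f \in R_k, \; g \in R_{\ell}, \; n \in \mathbb{N}_0 \end{equation}
of Rankin \cite{R} and Cohen \cite{Co}. A subspace of $R$ may be closed under all of these brackets without being closed under $D$. This is what happens for the modular forms inside the ring of quasimodular forms.

Zagier \cite{Z} defined a \emph{Rankin-Cohen algebra}, or RC algebra, over a field $K$ of characteristic zero to be a graded space $M = \bigoplus_{k \ge 0} M_k$, with $M_0 = K \cdot 1$ and $\dim M_k < \infty$, carrying bilinear operations $[-,-]_n$ that satisfy all identities of the brackets (\ref{RC}). The algebras $R$ above are called \emph{standard}. In Section 5 of \cite{Z} he asked whether every RC algebra is a subalgebra of a standard one. He proved this when $M$ contains a homogeneous element $h$ of positive weight which is not a zero divisor, by recovering the derivation from the quotients $[h,f]_1/h$ and $[h,h]_2/h^2$. In that situation the first three brackets determine all the others. This is false in general (Example \ref{small}), and the method does not apply to any finite-dimensional RC algebra. We remove the hypothesis.

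\begin{mainthm} Every RC algebra $M$ in the sense of Zagier is a subalgebra of a standard RC algebra. There is a universal choice $U(M)$ of the latter, and
$$U(M) = K \oplus \bigoplus_{k > 0} \bigoplus_{j \ge 0} D^j M_k, \quad D^j M_k \cong M_k.$$
\end{mainthm}

The algebra $U(M)$ has a second derivation $\delta$ with kernel $M$, and $M \mapsto (U(M),D,\delta)$ is an equivalence of categories (Corollary \ref{equiv}).

Meromorphic modular forms and forms of fractional weight lead to more general gradings, so we also allow $M_0$ to be arbitrary and the weights to run through any additive monoid $\Gamma \subseteq K$ containing $2$. Here too the question has a complete answer: all $\Gamma$-graded RC algebras embed in standard ones if and only if $\Gamma \cap (-\Gamma) = \{0\}$ (Theorems \ref{pointed} and \ref{exceptional}). If this condition fails then there is a counterexample of dimension four, but every counterexample has nilpotent elements (Theorem \ref{reduced}).

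Apart from \cite{Z}, the closest earlier work is that of Labriet and Poulain d'Andecy \cite{LP}, who solved a different problem from \cite{Z} by finding a complete set of identities for RC algebras. Other identities are studied by Dotsenko \cite{D}, and RC algebras with fractional weights by Nikdelan \cite{N}. Our proof is short and its ingredients are classical. The expansion of a product of derivatives in terms of derivatives of brackets reflects the decomposition of a tensor product of holomorphic discrete series \cite{Re}, and it was worked out for modular forms by Lanphier \cite{L}. It is analogous to recovering the Taylor coefficients of a Jacobi form from its development coefficients (\cite{EZ}, \S 3). The operator $\delta$ is used as in the structure theorem for quasimodular forms (\cite{Z2}, Section 5.3). The reduction of the embedding problem to a statement about ideals in free algebras follows Cohn's treatment of special Jordan algebras \cite{C}.

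Section 2 contains the definitions and the construction of the enveloping algebra. In section 3 we compute the differential ideal generated by an ideal of a free RC algebra and deduce the embedding theorem. Section 4 deals with negative weights, and section 5 gives examples.

\section{Rankin-Cohen algebras}

\subsection{Definitions} Let $K$ be a field of characteristic zero and let $\Gamma \subseteq K$ be an additive submonoid containing $2$. We call $\Gamma$ \emph{pointed} if $\Gamma \cap (-\Gamma) = \{0\}$; the main examples are $\mathbb{N}_0$ and $\mathbb{Q}_{\ge 0}$. In a pointed monoid a sum is zero only if all of its terms are zero. Moreover a pointed $\Gamma$ contains no negative integer $-m$, since otherwise it would contain both $-2m$ and $2m$. For a $\Gamma$-graded space $V$ we write $$V = V_0 \oplus V_+, \quad V_+ = \bigoplus_{k \ne 0} V_k.$$

By a \emph{differential algebra} we mean a commutative, associative, unital $\Gamma$-graded $K$-algebra $R$ with a derivation $D$ such that $D R_k \subseteq R_{k+2}$. It is always equipped with the brackets (\ref{RC}). For $f \in R_k$ and $g \in R_\ell$ we have $$[f,g]_0 = fg, \quad [f,g]_1 = k f \, Dg - \ell g \, Df, \quad [g,f]_n = (-1)^n [f,g]_n, \quad [1,f]_n = 0 \;\; (n \ge 1).$$

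A \emph{bracket monomial} is a formal expression built by means of the symbols $[-,-]_n$ from the symbol $1$ and from variables that have been assigned weights in $\Gamma$. Its weight is the sum of the weights of its entries plus twice the sum of the orders $n$ of its brackets. An \emph{identity} is a linear combination of bracket monomials of equal weight which vanishes in every differential algebra, for all values of the variables of the prescribed weights. It is equivalent to ask that it vanish whenever the variables are replaced by polynomials in $z$ and $D = d/dz$, since finitely many derivatives of a polynomial at a point can be prescribed freely.

\begin{defn} An \emph{RC algebra} is a $\Gamma$-graded vector space $M$ with an element $1 \in M_0$ and bilinear maps $[-,-]_n : M_k \times M_{\ell} \rightarrow M_{k+\ell+2n}$, $n \in \mathbb{N}_0$, that satisfy every identity. It is \emph{standard} if it arises from a differential algebra, and \emph{special} if it is isomorphic to a subalgebra of a standard one.
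\end{defn}

Homomorphisms are required to preserve weights, brackets and $1$. An \emph{RC ideal} is a graded subspace $I \subseteq M$ with $[M,I]_n \subseteq I$ for all $n$. Subalgebras and quotients of RC algebras are again RC algebras, and every RC algebra is a commutative ring under $fg := [f,g]_0$. Zagier's definition is the case where $\Gamma = \mathbb{N}_0$, $M_0 = K \cdot 1$ and all $M_k$ are finite-dimensional.

\subsection{Free algebras and enveloping algebras} For a set $X$ of weighted variables, let $$P = K[D^j x : \; x \in X, \; j \in \mathbb{N}_0]$$ be the free differential algebra on $X$, and let $F \subseteq P$ be the span of the values of all bracket monomials in $X$. A homogeneous linear combination of bracket monomials is an identity if and only if its value in $P$ is zero. Therefore $F$ is the free RC algebra: any weight-preserving map from $X$ to an RC algebra extends uniquely to a homomorphism on $F$.

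In particular, any RC algebra can be presented as $M = F/I$ for some set $X$ and some RC ideal $I$. Let $J(I)$ be the ideal of the ring $P$ generated by all $D^j I$, $j \ge 0$, and define the \emph{enveloping algebra} $$U(M) = P / J(I).$$ This is a differential algebra, and the inclusion $F \subseteq P$ induces a homomorphism $M \rightarrow U(M)$.

\begin{prop}\label{universal} Every homomorphism from $M$ to a standard RC algebra $R$ factors uniquely through a homomorphism of differential algebras $U(M) \rightarrow R$. Hence $U(M)$ does not depend on the presentation, and $M$ is special if and only if $J(I) \cap F = I$.
\end{prop}
\begin{proof} The map $X \rightarrow M \rightarrow R$ extends uniquely to a homomorphism of differential algebras $P \rightarrow R$. This respects brackets, so its restriction to $F$ is the composite $F \rightarrow M \rightarrow R$. It therefore vanishes on $I$ and on $J(I)$. It follows that $M$ is special exactly when $M \rightarrow U(M)$ is injective, and the kernel of this map is $(J(I) \cap F)/I$.
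\end{proof}

\subsection{The lowering operator} Let $W$ be the derivation that multiplies a homogeneous element by its weight. An \emph{$\mathfrak{sl}_2$-algebra} is a differential algebra with a second derivation $\delta$, of degree $-2$, such that $\delta D - D \delta = W$. The free algebra $P$ is an example: for $x \in X$ of weight $k$ define $$\delta x = 0, \quad \delta(D^j x) = j (k+j-1) D^{j-1} x \;\; (j \ge 1).$$ Then the derivations $\delta D - D \delta$ and $W$ agree on the generators $D^j x$ and are therefore equal.

\begin{lem}\label{lower} Let $R$ be an $\mathfrak{sl}_2$-algebra. \\
(i) If $f \in R_k$ and $\delta f = 0$ then $\delta D^j f = j(k+j-1) D^{j-1} f$ for $j \ge 1$. \\
(ii) $\ker \delta$ is an RC subalgebra of $R$. In particular $\delta$ vanishes on $F \subseteq P$. \\
(iii) Suppose $\Gamma$ is pointed and let $V = R_+ \cap \ker \delta$. Then the natural map $K[D] \otimes V \rightarrow R_+$ is injective. It is bijective if $\delta$ is locally nilpotent and $\delta R_2 = 0$.
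\end{lem}
\begin{proof} (i) follows by induction from $\delta D^{j+1} f = D \delta D^j f + (k+2j) D^j f$.

(ii) Let $f \in R_k$ and $g \in R_\ell$ lie in $\ker \delta$. By (i), $\delta [f,g]_n$ is a sum over $r+s = n-1$ of $(-1)^r D^r f \cdot D^s g$ multiplied by $$(s+1)(\ell+s) \binom{n+k-1}{s+1} \binom{n+\ell-1}{r} - (r+1)(k+r) \binom{n+k-1}{s} \binom{n+\ell-1}{r+1}.$$ Both terms of this difference equal $(k+r)(\ell+s) \binom{n+k-1}{s} \binom{n+\ell-1}{r}$.

(iii) For $f \in V_k$, part (i) gives $\delta^m D^j f = 0$ if $j < m$, and $$\delta^m D^m f = c_{m,k} f, \quad c_{m,k} = m! \, k (k+1) \cdots (k+m-1).$$ Here $c_{m,k} \ne 0$ because $k$ is neither zero nor a negative integer. Applying $\delta^m$ to a relation $\sum_{j=0}^m D^j f_j = 0$ with $f_j \in V$ therefore shows that $f_m = 0$, which proves injectivity. If $\delta R_2 = 0$ then $\delta$ preserves $R_+$. Let $u \in R_+$ be homogeneous with $\delta^{m+1} u = 0$ and $f = \delta^m u \ne 0$. Then $f \in V_k$ for some $k$, and $u - c_{m,k}^{-1} D^m f$ is annihilated by $\delta^m$. Surjectivity follows by induction on $m$.
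\end{proof}

\section{The embedding theorem}

Throughout this section $\Gamma$ is pointed. We first invert the formula (\ref{RC}). For positive weights the following lemma is known (compare \cite{L}); weight zero has to be treated separately.

\begin{lem}\label{product} Let $R$ be a differential algebra, let $f \in R_k$ and $g \in R_{\ell}$, and let $r,s \in \mathbb{N}_0$. Suppose that either $(k,\ell) \ne (0,0)$, or $r,s \ge 1$. Then $D^r f \cdot D^s g$ is a linear combination of the elements $$D^{r+s-n} [f,g]_n, \quad 0 \le n \le r+s, \quad k + \ell + 2n \ne 0.$$
\end{lem}

For instance, $(k + \ell) f \, Dg = \ell D(fg) + [f,g]_1$.

\begin{proof} Consider the linear map $K[\xi,\eta] \rightarrow R$ that sends $\xi^a \eta^b$ to $D^a f \cdot D^b g$. It turns multiplication by $\xi + \eta$ into $D$, and it sends $$H_n(\xi,\eta) = \sum_{a+b=n} (-1)^a \binom{n+k-1}{b} \binom{n+\ell-1}{a} \xi^a \eta^b$$ to $[f,g]_n$. By the Vandermonde identity, $$H_n(-1,1) = \binom{2n+k+\ell-2}{n} = \frac{1}{n!} \prod_{j=n-1}^{2n-2} (k+\ell+j).$$ Put $N = r+s$. If $(k,\ell) \ne (0,0)$ then $k+\ell \notin -\mathbb{N}_0$, so no $H_n$ is divisible by $\xi+\eta$. The $N+1$ polynomials $(\xi+\eta)^{N-n} H_n$, $0 \le n \le N$, then vanish to different orders along $\xi + \eta = 0$. They are therefore a basis of the forms of degree $N$, and the claim follows by expanding $\xi^r \eta^s$ in this basis.

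If $k = \ell = 0$ and $n \ge 2$ then we still have $H_n(-1,1) \ne 0$, and $H_n$ is divisible by $\xi \eta$ because $\binom{n-1}{n} = 0$. The $N-1$ polynomials $(\xi+\eta)^{N-n} H_n$, $2 \le n \le N$, are then a basis of the forms of degree $N$ divisible by $\xi \eta$. This space contains $\xi^r \eta^s$ when $r,s \ge 1$.
\end{proof}

Let $F \subseteq P$ be the free algebras of section 2.2 and let $X_0 \subseteq X$ be the set of variables of weight zero. Since $\Gamma$ is pointed, $P_0 = F_0 = K[X_0]$. For an RC ideal $I = I_0 \oplus I_+$ of $F$ define $$\Omega_I = I_0 \cdot D(P_0) + P_0 \cdot D(I_0) \subseteq P_2,$$ where products of subspaces denote linear spans. In Zagier's setting one can take $X_0 = \emptyset$. Then $\Omega_I = 0$, and the first paragraph of the next proof is all that is needed.

\begin{prop}\label{ideal} For every RC ideal $I$ of $F$, $$J(I) = I_0 \oplus K[D] (I_+ + \Omega_I).$$
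\end{prop}
\begin{proof} Put $Q = K[D] I_+$. If $f \in F$ and $g \in I$ are homogeneous then all $[f,g]_n$ lie in $I$, so Lemma \ref{product} gives
\begin{equation}\label{inQ} D^r f \cdot D^s g \in Q \quad \text{if $f$ or $g$ has nonzero weight, or if $r,s \ge 1$.} \end{equation}
Taking $f \in X$ and $g \in I_+$, we see that $Q$ is stable under multiplication by the generators of $P$. Thus $Q$ is an ideal of $P$.

The right-hand side of the claim is certainly contained in $J(I)$. Conversely, $J(I)$ is spanned by $Q$ and by the elements $\mu \cdot D^s a$, where $a \in I_0$, $s \ge 0$, and $\mu$ is a monomial in the generators of $P$. If $\mu$ involves a variable of nonzero weight then $\mu \cdot D^s a \in Q$ by (\ref{inQ}). Otherwise $$\mu = b \cdot D^{r_1} x_1 \cdots D^{r_m} x_m, \quad b \in P_0, \; x_i \in X_0, \; r_i \ge 1,$$ and we distinguish four cases. \\
(i) If $m \ge 2$ then $D^{r_1} x_1 \cdot D^{r_2} x_2 \in K[D] F_+$ by Lemma \ref{product}. Its product with $D^s a$ lies in $Q$ by (\ref{inQ}), and hence so does $\mu \cdot D^s a$. \\
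(ii) If $m = 1$ and $s \ge 1$ then $\mu \cdot D^s a \in Q$ by (\ref{inQ}). \\
(iii) If $m = s = 0$ then $\mu a = ba \in I_0$. \\
(iv) In the remaining cases $\mu \cdot D^s a = c \cdot D^r e$, where $r \ge 1$ and $c,e \in P_0$ and at least one of $c,e$ lies in $I_0$. By the product rule, $$c \cdot D^r e = D^{r-1}(c \, De) - \sum_{i=1}^{r-1} \binom{r-1}{i} D^i c \cdot D^{r-i} e.$$ The first term belongs to $K[D] \Omega_I$, and the others belong to $Q$ by (\ref{inQ}).

Finally, the sum in the claim is direct because its second summand lies in $P_+$.
\end{proof}

\begin{thm}\label{pointed} Let $\Gamma$ be pointed. Then every $\Gamma$-graded RC algebra $M$ is special. More precisely, $$U(M) \cong M_0 \oplus \Big( K[D] \otimes (M_+ \oplus \Omega_{M_0/K}) \Big),$$ where the module $\Omega_{M_0/K}$ of K\"ahler differentials is placed in weight two, and the map $M \rightarrow U(M)$ is the inclusion of $M_0 \oplus (1 \otimes M_+)$.
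\end{thm}
\begin{proof} Write $M = F/I$ and $\Omega = \Omega_F = P_0 \cdot D(P_0)$. We claim that $F \cap \Omega = 0$. Consider the endomorphism of the differential algebra $P$ that fixes $X_0$ and sends all other variables to zero. It fixes $\Omega$, and it annihilates every bracket monomial which involves a variable outside $X_0$. An element of $F \cap \Omega$ is therefore a combination of bracket monomials of weight two in the variables $X_0$ alone. Such a monomial contains exactly one bracket of order one, and both arguments of that bracket have weight zero. Since $[a,b]_1 = 0$ for $a,b$ of weight zero, the claim follows.

The derivation $\delta$ vanishes on $F$ by Lemma \ref{lower}(ii), and on $\Omega$ because $\delta(c \, De) = c \, We = 0$ for $c,e \in P_0$. By Lemma \ref{lower}(iii), the map $K[D] \otimes (F_+ \oplus \Omega) \rightarrow P_+$ is injective. Applying Proposition \ref{ideal} to the ideals $F$ and $I$, and noting that $J(F) = P$, we obtain compatible decompositions
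\begin{align*} P &= F_0 \oplus \Big( K[D] \otimes (F_+ \oplus \Omega) \Big), \\ J(I) &= I_0 \oplus \Big( K[D] \otimes (I_+ \oplus \Omega_I) \Big). \end{align*}
In particular $J(I) \cap F = I$. The $P_0$-module $\Omega$ is free on the elements $Dx$, $x \in X_0$, so it is $\Omega_{P_0/K}$. The conormal sequence of $M_0 = P_0/I_0$ then gives $\Omega/\Omega_I = \Omega_{M_0/K}$, and the theorem follows by passing to the quotient.
\end{proof}

The answer to Zagier's question is a special case.

\begin{thm}\label{main} Every RC algebra $M$ in the sense of Zagier is a subalgebra of a standard RC algebra. There is a universal choice $U(M)$ of the latter, and
$$U(M) = K \oplus \bigoplus_{k > 0} \bigoplus_{j \ge 0} D^j M_k, \quad D^j M_k \cong M_k.$$
\end{thm}
\begin{proof} Apply Theorem \ref{pointed} and Proposition \ref{universal} with $\Gamma = \mathbb{N}_0$ and $M_0 = K$. The algebra $U(M)$ again meets Zagier's finiteness conditions, since \[ \sum_{k \ge 0} \dim U(M)_k \, t^k = 1 + \frac{1}{1-t^2} \sum_{k > 0} \dim M_k \, t^k. \qedhere \]
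\end{proof}

The differential algebras that arise in this way can be characterized.

\begin{cor}\label{equiv} Let $\Gamma$ be pointed. The functors $M \mapsto U(M)$ and $R \mapsto \ker \delta$ are inverse equivalences between the following categories: \\
(i) RC algebras $M$ with $M_0 = K$; \\
(ii) $\mathfrak{sl}_2$-algebras $R$ with $R_0 = K$ and $\delta R_2 = 0$, on which $\delta$ is locally nilpotent.
\end{cor}
Local nilpotence is automatic when $\Gamma \subseteq \mathbb{Q}_{\ge 0}$.
\begin{proof} Let $M = F/I$ be as in (i). By Lemma \ref{lower}, $\delta$ preserves the span of the generators $D^j I$ of $J(I)$, so it descends to $U(M) = K \oplus (K[D] \otimes M_+)$. It acts there by the formula of Lemma \ref{lower}(i), in which $j(k+j-1) \ne 0$ for $j \ge 1$ and $k \ne 0$. Hence it is locally nilpotent and its kernel is $M$. It also preserves $U(M)_+$, so it vanishes in weight two.

Conversely let $R$ be as in (ii) and put $M = \ker \delta$. The homomorphism $U(M) \rightarrow R$ of Proposition \ref{universal} is bijective by Theorem \ref{pointed} and Lemma \ref{lower}(iii). Finally, by Lemma \ref{lower}(i), a homomorphism of differential algebras from $U(M)$ to an $\mathfrak{sl}_2$-algebra commutes with $\delta$ if and only if it maps $M$ into $\ker \delta$. This shows that $U(M) \rightarrow R$ is an isomorphism of $\mathfrak{sl}_2$-algebras and that the morphisms of the two categories correspond.
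\end{proof}

\section{Negative weights}

In this section $\Gamma$ is arbitrary.

\subsection{Algebras that are not special} The proof of Lemma \ref{product} breaks down when two nonzero weights cancel, and so does the embedding theorem.

\begin{thm}\label{exceptional} If $\Gamma$ is not pointed then there is a four-dimensional $\Gamma$-graded RC algebra which is not special.
\end{thm}
\begin{proof} Choose $k \ne 0$ with $\pm k \in \Gamma$ and let $F$ be the free RC algebra on two variables $f,g$ of weights $k,-k$. It is graded by the degree in $f$, the degree in $g$, and the weight. Since brackets of positive order with $1$ vanish, the part of $F$ of total degree at most one has basis $1,f,g$, and the part of bidegree $(1,1)$ is spanned by the elements $[f,g]_n$. These have distinct weights $2n$, and $$h := [f,g]_1 = k \, D(fg)$$ is not zero. Let $I$ be the sum of all graded components of $F$ other than $K$, $Kf$, $Kg$ and $Kh$. A bracket of an element of $I$ with $1$ is a multiple of that element, and a bracket with an element of positive degree has total degree at least three. Therefore $I$ is an RC ideal.

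The quotient $F/I$ has basis $1,f,g,h$, and it satisfies $fg = 0$ and $[f,g]_1 \ne 0$. This is impossible in a differential algebra, where $[f,g]_1 = k \, D(fg)$.
\end{proof}

\begin{rem} Over a field of characteristic $p$, the same construction works with the positive integral weights $1$ and $p-1$. The assumption on the characteristic in Theorem \ref{main} is therefore necessary.
\end{rem}

\subsection{Reduced algebras} The failure above is caused by nilpotent elements. To see this we use Zagier's construction from Section 6 of \cite{Z}, carried out in the free algebra, where there are no zero divisors. Let $Z(M)$ denote the kernel of $M \rightarrow U(M)$. It is an RC ideal of $M$.

\begin{lem}\label{torsion} Let $M$ be an RC algebra, let $h \in M_N$ with $N \ne 0$, and let $u \in Z(M)$. Then $h^m u = 0$ for some $m \in \mathbb{N}$.
\end{lem}
\begin{proof} Replacing $h$ by $h^2$ if necessary, we can assume $N \ne -1$; we can also assume $h \ne 0$. Write $M = F/I$ and lift $h$ to $F_N$ and $u$ to $J(I) \cap F$. The derivations $D,\delta,W$ extend to $P[h^{-1}]$. Put $$A = F[h^{-1}], \quad E = \frac{Dh}{Nh}, \quad \partial = D - EW.$$ The derivation $\partial$ annihilates $h$ and satisfies $\partial f = [h,f]_1/(Nh)$ for $f \in F$, so it preserves $A$ and its ideal $IA$. Moreover $$DE - E^2 = \frac{N h \, D^2 h - (N+1) (Dh)^2}{N^2 h^2} = \frac{[h,h]_2}{N^2 (N+1) h^2} \in A.$$ It follows that the ring $A[E]$ and its ideal $(IA)[E]$ are stable under $D = \partial + EW$. Since they contain $X$ and $I$ respectively, we find $A[E] = P[h^{-1}]$ and $J(I) \subseteq (IA)[E]$. Now $\delta A = 0$ and $\delta E = 1$, so the powers of $E$ are linearly independent over $A$. Hence $u \in A \cap (IA)[E] = IA$, which means that $h^m u \in I$ for some $m$.
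\end{proof}

\begin{thm}\label{reduced} Let $M$ be a $\Gamma$-graded RC algebra whose underlying commutative ring has no nonzero nilpotent elements. Then $M$ is special.
\end{thm}
\begin{proof} Taking $h = u$ in Lemma \ref{torsion} shows that every homogeneous element of $Z(M)$ of nonzero weight is nilpotent. So $Z(M) \subseteq M_0$. Let $u \in Z(M)$. Since $Z(M)$ is an ideal, $uf = 0$ for all $f \in M_+$.

Let $\mathfrak{a}$ be the ideal of the ring $M_0$ generated by those brackets $[f,g]_n$ of homogeneous elements which have weight zero and in which $f \in M_+$. Then $\mathfrak{a} \oplus M_+$ is an RC ideal. The quotient $M_0/\mathfrak{a}$ is standard, with $D = 0$, so $u \in \mathfrak{a}$ by Proposition \ref{universal}.

In a differential algebra, $f \mapsto [f,g]_n$ is a differential operator of order at most $n$ whose coefficients depend only on $g$ and on the weight of $f$. Multiplication by an element $u$ of weight zero does not change that weight, so the $(n+1)$-fold commutator of this operator with $u$ vanishes: $$\sum_{j=0}^{n+1} (-1)^j \binom{n+1}{j} u^{n+1-j} [u^j f, g]_n = 0.$$ This is an identity, so it also holds in $M$. For our element $u$ and for $f \in M_+$ it reduces to $u^{n+1} [f,g]_n = 0$. Thus every element of $\mathfrak{a}$ is annihilated by a power of $u$. In particular $u$ is nilpotent, and therefore $u = 0$.
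\end{proof}

\section{Examples}

We return to $\Gamma = \mathbb{N}_0$.

\begin{ex} Let $M = \mathbb{C}[E_4,E_6]$ be the RC algebra of modular forms for $\mathrm{SL}_2(\mathbb{Z})$. With $D = q \frac{d}{dq}$, Ramanujan's equations $$DE_2 = \frac{E_2^2 - E_4}{12}, \quad DE_4 = \frac{E_2 E_4 - E_6}{3}, \quad DE_6 = \frac{E_2 E_6 - E_4^2}{2}$$ show that $\mathbb{C}[E_2,E_4,E_6]$ is an $\mathfrak{sl}_2$-algebra for $\delta = 12 \, \partial/\partial E_2$, and that the ideal $(E_4,E_6)$ is stable under $D$ and $\delta$. The subring $\mathbb{C} \oplus (E_4,E_6)$ is zero in weight two, and the kernel of $\delta$ on it is $M$. By Corollary \ref{equiv}, $$U(M) = \mathbb{C} \oplus (E_4,E_6) \, \mathbb{C}[E_2,E_4,E_6].$$ This ring is not finitely generated, because the elements $E_2^j E_4$ are linearly independent modulo $(E_4,E_6)^2$.
\end{ex}

\begin{ex}\label{small} Fix weights $k,\ell > 0$ and an order $n \ge 1$. The construction in the proof of Theorem \ref{exceptional}, applied to variables $f,g$ of weights $k,\ell$, yields an RC algebra $M$ with basis $1,f,g,h$ in which $$[f,g]_n = (-1)^n [g,f]_n = h$$ and all other brackets among $f,g,h$ vanish. On the same graded space there is also the RC algebra in which all brackets among $f,g,h$ vanish. Hence no fixed finite set of brackets determines the others in all RC algebras.

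By Theorem \ref{main}, $U(M)$ has the basis $1$, $D^j f$, $D^j g$, $D^j h$, $j \ge 0$. Its multiplication can be read off from the proof of Lemma \ref{product}. For example $D^r f \cdot D^s g = 0$ if $r+s < n$, and $$D^r f \cdot D^s g = (-1)^r \binom{2n+k+\ell-2}{n}^{-1} h \quad \text{if} \; r+s = n.$$
\end{ex}

\begin{ex} Any two RC algebras $M,M'$ in the sense of Zagier lie in a common one. Indeed, the category (ii) of Corollary \ref{equiv} is closed under tensor products, and these are its coproducts. The coproduct of $M$ and $M'$ is therefore the kernel of $\delta$ on $U(M) \otimes U(M')$, and it contains both algebras. Taking $M'$ to be the standard algebra $K[x]$ with $x$ of positive weight and $Dx = 0$, we see that an element which is not a zero divisor can be adjoined to any $M$: the ring $U(M')$ is a graded domain or else can be replaced by its quotient $K[x]$, and $x$ is not a zero divisor in the standard algebra $U(M) \otimes K[x]$.
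\end{ex}

\end{document}
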